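\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\title{Membrane apparatus for isolating the zero-frequency thermal Casimir force}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We propose a differential Casimir experiment in which a Au-coated sphere faces
a fixed membrane of high refractive index, doped near its upper surface, while
a Au mirror is moved behind the membrane. The sphere always faces the same
conducting surface, so patch forces drop out of the signal whatever their
distribution. The membrane transmits the disputed zero-frequency transverse
electric mode and filters out the others. Without using the proximity force
approximation, we prove that the force change predicted by the Drude
prescription decays exponentially with the \emph{optical} distance to the
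mirror, for a mirror of any shape and nonmagnetic composition. The decay rate
is optimal. For the plasma prescription we prove a lower bound that depends on
the \emph{geometric} distance and decays as a power. With a rigid Ge membrane
and the Au surfaces 3 or 4 $\mu$m apart, the two predictions differ by factors
of at least $5\times10^3$ and $2\times10^6$. Bimonte's over-layer apparatus
gives 14 and about 50 at these distances. The plasma signal stays more than ten
times above the demonstrated force sensitivity.
\end{abstract}

\maketitle

Two neutral bodies in vacuum interact through the fluctuations of the
electromagnetic field that they both scatter \cite{casimir,lifshitz}. At
temperature $T$ this Casimir force is a sum over the imaginary Matsubara
frequencies $\xi_l=lc/\lambda_T$, $l=0,1,\dots$, where
\be
\lambda_T=\frac{\hbar c}{2\pi k_BT}
\ee
equals $1.215\ \mu$m at 300 K. The terms with $l\ge1$ fall off exponentially
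beyond $\lambda_T$, and the term $l=0$ falls off as a power.

For conductors, the transverse electric (TE) part of the $l=0$ term has been
disputed since 2000. The Drude prescription keeps the relaxation of the
carriers. A nonmagnetic metal is then transparent to static magnetic fields,
and this contribution vanishes \cite{bostrom}. The plasma prescription drops
the relaxation. The metal then expels such fields, and an additional attraction
appears \cite{bordag}. The first choice conflicts with the Nernst theorem for
perfect crystals \cite{bezerra}, and the second with the Bohr--van Leeuwen
theorem \cite{bvl}.

Precise measurements below one micron favor the plasma prescription
\cite{decca07}, and a later experiment reported exclusion of the Drude
prescription up to $4.8\ \mu$m \cite{universe}. Two experiments that had to
correct for electrostatic patch forces reached the opposite conclusion
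\cite{sushkov,garcia}. The reflection of TE evanescent waves by metals is now
also being tested with classical fields \cite{dhital}. In all these force
measurements, the disputed term appears on top of other contributions that
have to be computed or subtracted.

Differential schemes reduce this background. Bimonte showed that an opaque Au
film over a buried ferromagnet acts as a low-pass filter \cite{hide}. The
resulting experiment, in which the prescriptions differ by a factor of about
$10^3$, ruled out the Drude prediction for Ni \cite{isoexp}. To avoid relying on
magnetic materials, Bimonte also proposed scanning a Au sphere over a Au--Si
plate covered by 100 nm of conducting Si \cite{source,iso}. The ratio of the
plasma to the Drude signal, which we call the contrast, is then 14 at a
separation of 3 $\mu$m and about 50 at 4 $\mu$m. Later versions use over-layers
of similar thickness to probe the carriers of semiconductors as well
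\cite{universal,mott}. Large ratios are also predicted for the free energy of a
metal film \cite{film}, which is a different observable.

The nonmagnetic over-layer schemes have two limitations. First, a thin
over-layer hardly attenuates the terms $l\ge1$, so contrast has to be gained by
increasing the distance. Second, the sphere samples two different parts of the
surface. Their patches must be statistically identical, which
Ref.~\cite{source} names as the main experimental difficulty, and even then
the cancellation holds only on average \cite{behunin}. In this Letter we
remove both limitations, and we establish the performance of the new apparatus
by inequalities that hold in the exact geometry.

The setup is as follows. A membrane of thickness $d$ fills $-d\le z\le0$. It is
made of a dielectric of high infrared index $n$, such as Ge, and its top layer,
of thickness $w\ll d$, is doped into the metallic phase and grounded. A
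Au-coated sphere of radius $R$, held at fixed potential, has its lowest point at
$z=a$. A Au mirror lies at a distance $g$ below the membrane. Sphere and
membrane stay in place, while the mirror alternates between the gap $g$ and a
larger gap $g'$. Counting attraction as positive, one measures the change of the
force on the sphere,
\be
\Delta F=F(g)-F(g')\;.
\ee

The electrostatic potential in $z>0$ is determined by its values on the sphere
and on the conducting plane $z=0$. These do not depend on the mirror. The patch
force therefore cancels in $\Delta F$ for \emph{every} static patch
distribution. The transverse magnetic (TM) part of the $l=0$ term is
electrostatic and cancels for the same reason. The undoped bulk of the membrane
is invisible to the TE $l=0$ mode, but it damps the $l=1$ mode $n$ times faster
than vacuum does. The relevant lengths for these two modes are thus,
respectively,
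\be
L=a+g+d\;,\qquad L_n=a+g+nd\;.
\ee

Several ingredients have precedents. Fixed shields in front of moving sources
are standard in tests of gravity \cite{long}, and Bennett and O'Dell studied an
atom separated from a movable slab by a Au film \cite{bennett}. There the aim is
to block the dispersion force. Forces in three-body planar systems were computed
in Refs.~\cite{ellingsen,messina}, and Casimir forces on suspended membranes
have been measured \cite{garcia,ngai}. The semitransparent conducting layer and
the idea of frequency filtering come from Refs.~\cite{source,hide}. What we add
is the thick high-index filter, its combination with a mirror moved behind it,
and the bounds below.

We now state these bounds. All materials are local, causal, passive and
nonmagnetic, and they are in equilibrium at temperature $T$. The membrane is
rigid and laterally infinite, and its permittivity depends only on $z$. Its
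doped layer screens static electric fields completely, as any local conductor
does. We put $\kappa=1/\lambda_T$ and assume that
\be
\epsilon(z,{\rm i}\xi_1)\ge n^2\qquad(-d\le z\le0)\;.\label{hyp}
\ee
Define
\begin{gather}
s=a+g+d/n\;,\quad m=e^{-2\kappa a}\;,\quad x=e^{-2\kappa s}\;,\nonumber\\
\beta=\frac{2}{1+\sqrt{1-e^{-4\kappa g}}}\;,\quad
\Theta=\beta\,e^{-2\kappa L_n}\;,
\end{gather}
and suppose that $m+\Theta<1$.

Our first result holds for any compact probe inside the paraboloid
$z\ge h(\bm\rho)=a+\rho^2/2R$, where $\bm\rho$ is the lateral position. The
sphere is such a probe. Let the body behind the membrane be changed between
\emph{any} two configurations contained in $z\le-d-g$. Then the terms $l\ge1$
contribute to $|\Delta F|$ at most
\be
{\cal B}=\frac{k_BT\,(R+\frac34\lambda_T)\,\Theta}{s\,(1-x)^2\,(1-m-\Theta)}
\left(\frac{\kappa}{1-m}+\frac1s\right).\label{B}
\ee
Up to this error the apparatus measures the TE $l=0$ term alone, whichever
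prescription is correct. In particular,
\be
|\Delta F_{\rm Drude}|\le{\cal B}\;.\label{drude}
\ee
The only optical datum in ${\cal B}$ is $n$. The mirror may be rough, tilted or
finite, or it may be a rotating grooved disk as in Ref.~\cite{universe}.

Our second result concerns the sphere and a plane mirror parallel to the
membrane, both coated with Au of thickness at least $b$ and plasma frequency
$\omega_{\rm Au}$. Let
\be
\delta=\frac{c}{\omega_{\rm Au}}\coth\frac{b\,\omega_{\rm Au}}{c}\;,\qquad
\Lambda=\int_{-d}^0\frac{\omega_p^2(z)}{c^2}\,dz\;,
\ee
where $\omega_p(z)$ is the plasma frequency of the carriers in the membrane.
With $L'=a+g'+d$,
\begin{gather}
\Delta F_{\rm plasma}\ge{\cal S}(L)-{\cal S}(L')\;,\label{plasma}\\
{\cal S}(L)=\frac{k_BTR}{8L^2}
\left(1-\frac{2L}{R}-2\Lambda L-\frac{4\delta}{L}\right).\label{S}
\end{gather}

The derivation starts from the scattering formula for the free energy
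\cite{lambrecht,kk,rahi}, which we write in a form that makes its signs
explicit. Fix $l\ge1$ and put $\kappa_l=l\kappa$, $q=\sqrt{k^2+\kappa_l^2}$. A
body has the potential $V=\kappa_l^2[\epsilon({\rm i}\xi_l)-1]\ge0$ and the
scattering operator ${\sf T}=V(1+G_0V)^{-1}$, where
$G_0=(\nabla\times\nabla\times{}+\kappa_l^2)^{-1}$. We use the waves
\begin{gather}
\bm u_{\bm k\alpha}=\bm e_\alpha\,e^{{\rm i}\bm k\cdot\bm\rho-qz}\;,\\
\bm e_{\rm TE}=\hat{\bm z}\times\hat{\bm k}\;,\qquad
\bm e_{\rm TM}=(q\hat{\bm k}+{\rm i}k\hat{\bm z})/\kappa_l\;,\nonumber
\end{gather}
and their mirror images $\bar{\bm u}_{\bm k\alpha}$ in the plane $z=0$. For
$z>z'$,
\be
G_0(\bm r,\bm r')=\sum_\alpha\int\frac{d^2k}{(2\pi)^2}\,
\frac{\bm u_{\bm k\alpha}(\bm r)\,\bar{\bm u}_{\bm k\alpha}(\bm r')^\dagger}{2q}\;.
\ee
Let $P$ be the operator with kernel
$\langle\bm u_{\bm k\alpha},{\sf T}\bm u_{\bm k'\alpha'}\rangle/2\sqrt{qq'}$ for
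the probe, acting with the measure $d^2k/(2\pi)^2$. Let $Q$ be the same operator
for membrane and mirror together, with $\bar{\bm u}$ in place of $\bm u$. For a
plane-parallel body, $Q$ multiplies each mode by the modulus of its reflection
coefficient. The force is
\be
F=k_BT\sum_{l=0}^\infty\Big(1-\frac{\delta_{l0}}{2}\Big)
\frac{\partial}{\partial a}\ln\det(1-QP)\;,\label{scat}
\ee
with $\partial_aP=-(qP+Pq)$. We denote the $l$th term by $F_l$. The term $l=0$
is the limit $\xi\to0$, taken according to the chosen prescription.

Positivity of ${\sf T}$ and bounds from passivity are known tools
\cite{kk,passive,venkat}. We use them in variational form. Completing the square
gives
\be
\langle\bm E,{\sf T}\bm E\rangle=\min_{\bm A}\big\{{\cal E}[\bm A]
+\langle\bm E+\bm A,V(\bm E+\bm A)\rangle\big\}\;,\label{var}
\ee
where ${\cal E}[\bm A]=\int(|\nabla\times\bm A|^2+\kappa_l^2|\bm A|^2)\,d^3r$.
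Hence $0\le\langle\bm E,{\sf T}\bm E\rangle\le{\cal E}[\bm A]$ whenever
$\bm A=-\bm E$ on the body. For a superposition $\bm E$ of the waves $\bm u$,
take $\bm A=-\bm E$ in $z\ge a$ and its mirror image in $z<a$. Each wave has
energy density $2q^2e^{-2qz}$, and different waves are orthogonal. This proves
the first of the inequalities
\be
0\le P\le e^{-2qa}\;,\quad 0\le Q\le1\;,\quad 0\le K\le e^{-2qg}\;.\label{pos}
\ee
The other two follow in the same way. Here $K$ is the reflection operator of the
mirror alone, referred to the lower face of the membrane.

We also need the trace of $P$. Put $\bm E=\bm u_{\bm k\alpha}$ and
$\bm B=\nabla\times\bm E$, and choose $\bm A=-\bm E$ in $z\ge h$. In $z<h$ set
\be
-\bm A=(\bm E_\parallel+2E_z\nabla h,\;-E_z)\;,
\ee
with $\bm E$ evaluated at $(\bm\rho,2h-z)$. The tangential components of $\bm A$
are continuous at $z=h$. Below this surface,
$\nabla\times\bm A=(\bm B_\parallel,\,2\nabla h\cdot\bm B_\parallel-B_z)$, with
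$\bm B$ evaluated at the same reflected point. In ${\cal E}[\bm A]$ the terms
linear in $\nabla h$ vanish on averaging over the direction of $\bm\rho$. The
quadratic terms add $(2|\bm B_\parallel|^2+4\kappa_l^2|E_z|^2)|\nabla h|^2$ to
the energy density. Apart from the exponential factor, the bracket equals
$2q^2$ for TE and $2\kappa_l^2+4k^2$ for TM, and the sum of these is at most
$6q^2$. Integrating over $z$, we get
\begin{align}
\sum_\alpha P(\bm k\alpha,\bm k\alpha)
&\le\int d^2\rho\;e^{-2qh}\Big(2+\frac32|\nabla h|^2\Big)\nonumber\\
&=\frac{2\pi}{q}\Big(R+\frac{3}{4q}\Big)e^{-2qa}\;.
\end{align}
Since $k\,dk=q\,dq$ and $q\ge\kappa$, every function $f(q)\ge0$ satisfies
\be
\tr(fP)\le\Big(R+\frac34\lambda_T\Big)\int_{\kappa_l}^\infty f(q)\,e^{-2qa}\,dq\;.
\label{trace}
\ee

Next we consider the membrane. Let $r_\pm\in[0,1]$ be the moduli of its
reflection coefficients from above and from below, and let $t$ be its
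transmission coefficient, which is the same in both directions. Summing the
reflections in the lower gap gives
\be
Q=r_++X\;,\qquad X=t\,K(1-r_-K)^{-1}\,t\;.\label{comp}
\ee
Send a unit wave from below, and measure depth from the exit face. The field
$\psi$ (electric for TE, magnetic for TM) obeys
\be
\psi'=\eta\chi\;,\quad\chi'=\frac{p^2}{\eta}\,\psi\;,\quad
p^2=k^2+\epsilon\,\kappa_l^2\;,\label{ode}
\ee
with $\eta=1$ for TE and $\eta=\epsilon$ for TM. At the exit face
$(\psi,\chi)=(t,qt)$. At the entrance face $(\psi,\chi)=(1\mp r_-,\,q(1\pm r_-))$,
where the upper signs refer to TE. Because
$(\psi\chi)'=\eta\chi^2+p^2\psi^2/\eta\ge2p\,\psi\chi$, we obtain
\be
t^2\le(1-r_-^2)\exp\Big(-2\int_{-d}^0p\,dz\Big)\;.\label{t}
\ee
By the Kramers--Kronig relation, $\xi^2[\epsilon({\rm i}\xi)-1]$ is a
nondecreasing function of $\xi$. Assumption (\ref{hyp}) therefore controls all
$l\ge1$:
\be
p\ge\sqrt{q^2+(n^2-1)\kappa^2}\ge n\kappa+\frac{q-\kappa}{n}\;.\label{p}
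\ee
The last step bounds a convex function by its tangent at $q=\kappa$.

For $0\le r\le1$ and positive $K$ of norm less than one, the map
$K\mapsto K(1-rK)^{-1}$ preserves the order of operators, since
\be
d\big[K(1-rK)^{-1}\big]=(1-Kr)^{-1}\,dK\,(1-rK)^{-1}.\label{mono}
\ee
Thus $0\le X\le t^2y/(1-r_-y)$ with $y=e^{-2qg}$. The maximum of
$(1-r^2)/(1-ry)$ over $r\in[0,1]$ is $2/(1+\sqrt{1-y^2})\le\beta$.
Equations (\ref{t}) and (\ref{p}) now give $0\le X\le D$ for any body behind the
membrane, where the function $D(q)$ is defined by
\be
D(q)\,e^{-2qa}=\Theta\,e^{-2(q-\kappa)s}\;.
\ee
From Eq.~(\ref{trace}),
\begin{gather}
\tr(DP)\le A_l\equiv\Big(R+\frac34\lambda_T\Big)\frac{\Theta\,x^{l-1}}{2s}\;,
\nonumber\\
\tr(q^2DP)\le A_l\,(\kappa_l+1/s)^2\;.\label{Al}
\end{gather}

It remains to include the multiple reflections involving the probe. With
$\tilde P=P(1-r_+P)^{-1}$ we have
$\det(1-QP)=\det(1-r_+P)\det(1-X\tilde P)$, and the first factor does not depend
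on the mirror. Differentiating the second factor with the help of
Eq.~(\ref{mono}) gives
\be
\Delta F_l=k_BT\;\tr\big[\Delta W\,(q\tilde P+\tilde Pq+2\tilde P\,qr_+\tilde P)\big],
\label{dF}
\ee
where $W=(1-X\tilde P)^{-1}X$. Equations (\ref{pos}) and (\ref{mono}) imply
\be
0\le\tilde P\le\frac{P}{1-m}\;,\qquad \tilde P\le\frac{1}{e^{2qa}-1}\;.
\label{Pt}
\ee
The function $q/(e^{2qa}-1)$ is decreasing, so the second inequality gives
\be
\|\tilde P^{1/2}qr_+\tilde P^{1/2}\|\le\nu_l\equiv\frac{\kappa_l\,m}{1-m}\;.
\ee
The first gives
$\|X^{1/2}\tilde PX^{1/2}\|\le\|D^{1/2}\tilde PD^{1/2}\|\le\theta\equiv\Theta/(1-m)$.
Hence $0\le W\le D/(1-\theta)$ in both configurations, and we can write
$\Delta W=D^{1/2}ZD^{1/2}/(1-\theta)$ with $\|Z\|\le1$. We apply the
Cauchy--Schwarz inequality for traces to the first two terms of Eq.~(\ref{dF}),
and $\tilde P\,qr_+\tilde P\le\nu_l\tilde P$ to the third:
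\begin{align}
|\Delta F_l|&\le\frac{2k_BT}{1-\theta}
\Big[\sqrt{\tr(q^2D\tilde P)\,\tr(D\tilde P)}+\nu_l\,\tr(D\tilde P)\Big]\nonumber\\
&\le\frac{2k_BT\,A_l}{1-m-\Theta}\Big(\frac{l\kappa}{1-m}+\frac1s\Big).
\end{align}
The second line uses Eqs.~(\ref{Al}) and (\ref{Pt}). We bound $1/s$ by $l/s$ and
use $\sum_{l\ge1}lx^{l-1}=(1-x)^{-2}$. This proves Eq.~(\ref{B}). Under the
Drude prescription the $l=0$ term is purely electrostatic and cancels, which
proves Eq.~(\ref{drude}).

We turn to the lower bound. For a plane mirror $K=r_me^{-2qg}$, where $r_m$ is
the modulus of its reflection coefficient, and $Q$ commutes with $q$. Equation
(\ref{scat}) becomes
\be
F_l=(2-\delta_{l0})\,k_BT\;\tr\big[(1-M)^{-1}N\big]\;,
\ee
with $M=P^{1/2}QP^{1/2}$ and $N=P^{1/2}qQP^{1/2}$. Here $\|M\|<1$ also for
$l=0$, because $P$ is compact and obeys Eq.~(\ref{pos}). Let primes refer to the
gap $g'$. By Eq.~(\ref{comp}), $Q-Q'\ge t^2(K-K')\ge0$, so $M\ge M'$ and
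$N\ge N'\ge0$. The difference of the two traces equals
\[
\tr\big[(1-M)^{-1}(N-N')\big]
+\tr\big\{\big[(1-M)^{-1}-(1-M')^{-1}\big]N'\big\},
\]
which is at least $\tr(N-N')$. Therefore
\be
\Delta F_l\ge(2-\delta_{l0})\,k_BT\;
\tr\big[q\,t^2r_m(e^{-2qg}-e^{-2qg'})P\big]\ge0\;.\label{low}
\ee
So it suffices to bound the TE $l=0$ term. For this term $q=k$, and the plasma
prescription gives $V=\omega_p^2/c^2$. We estimate in turn $t^2$, $r_m$ and
$P(\bm k,\bm k)$.

In the membrane, Eq.~(\ref{ode}) holds with $\eta=1$ and $p^2=k^2+V$. Since
$(\chi-k\psi)'=-k(\chi-k\psi)+V\psi$, we have $\chi\ge k\psi$ throughout. The
combination $v=\psi+\chi/k$ then satisfies $v'=kv+V\psi/k\le(k+V/2k)\,v$. It
grows from $2t$ to $2$, so
\be
t^2\ge e^{-2kd-\Lambda/k}\ge e^{-2kd}\,(1-\Lambda/k)\;.\label{f1}
\ee
In the coating of the mirror $\psi''\ge(\omega_{\rm Au}/c)^2\psi$, and
$\psi'/\psi\ge0$ at the inner face. Comparison with a hyperbolic cosine gives
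$Y\equiv\psi'/\psi\ge1/\delta$ at the outer face. Hence
\be
r_m=\frac{Y-k}{Y+k}\ge1-2k\delta\;.\label{f2}
\ee

For the sphere, the incident static field has the magnetic potential
$e^{{\rm i}\bm k\cdot\bm\rho-kz}$, up to a phase. Its expansion about the center
consists of harmonic polynomials $\phi_j$ of degree $j$, with
\[
\oint_{r=R}|\phi_j|^2d\Omega=4\pi\,e^{-2k(a+R)}\frac{(2kR)^{2j}}{(2j+1)!}\;.
\]
The sphere adds to $\phi_j$ the potential $c_j(R/r)^{2j+1}\phi_j$, which
contributes $(2j+1)Rc_j\oint|\phi_j|^2d\Omega$ to
$\langle\bm u,{\sf T}\bm u\rangle$. This gives the static limit of the Mie
reflection element (see, e.g., Ref.~\cite{spreng}):
\begin{gather}
P(\bm k,\bm k)=\frac{2\pi R}{k}\,e^{-2k(a+R)}
\sum_{j=0}^\infty c_j\frac{(2kR)^{2j}}{(2j)!}\;,\\
c_j=\frac{j}{j+1}\Big(1-\frac{2j+1}{Y_j+j}\Big)\;.\nonumber
\end{gather}
Here $Y_j=Rf_j'(R)/f_j(R)$, and $f_j$ is the regular solution of
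$f_j''=[j(j+1)/r^2+V]f_j$. The comparison used for the mirror gives
$Y_j\ge R/\delta$, and so $c_j\ge1-2/(2j+1)-2j\delta/R$. The series is therefore
at least $\cosh2kR-(1/kR+2k\delta)\sinh2kR$, and
\be
P(\bm k,\bm k)\ge\frac{\pi R}{k}\,e^{-2ka}\Big(1-\frac{1}{kR}-2k\delta\Big)\;.
\label{f3}
\ee
If nonnegative numbers are bounded below by $1-\varepsilon_i$ with
$\varepsilon_i\ge0$, their product is at least $1-\sum_i\varepsilon_i$.
Inserting Eqs.~(\ref{f1}), (\ref{f2}) and (\ref{f3}) in Eq.~(\ref{low}), we find
\begin{align}
\Delta F_0\ge\frac{k_BTR}{2}\int_0^\infty\!dk\,
&\Big(k-\Lambda-\frac1R-4\delta k^2\Big)\nonumber\\
&\times\big(e^{-2kL}-e^{-2kL'}\big)\;.
\end{align}
The right side equals ${\cal S}(L)-{\cal S}(L')$, which proves
Eq.~(\ref{plasma}).

One may ask whether a multilayer, such as a Bragg stack, would filter better
than a uniform slab. It cannot improve the decay rate. Suppose that
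$\epsilon(z,{\rm i}\xi_1)\le\bar n^2$, and put
$\bar p=\sqrt{k^2+\bar n^2\kappa^2}$. For the TE $l=1$ mode, $v=\psi+\chi/\bar p$
obeys $v'\le\bar p\,v$. It is at most $2t$ at the exit face and at least
$2q/\bar p\ge2/\bar n$ at the entrance face. Thus $t\ge e^{-\bar pd}/\bar n$. For
$k^2\le\kappa/d$ this implies $t^2\ge e^{-1}e^{-2\bar n\kappa d}/\bar n^2$. The
other factors in Eq.~(\ref{low}) do not depend on the membrane. They are
continuous in $k$, and strictly positive by Eq.~(\ref{var}). Keeping only this
disk of wave vectors, we obtain for $d\ge\lambda_T$
\be
\Delta F_{\rm Drude}\ge C\,e^{-2\bar n\kappa d}/d\;,
\ee
where $C>0$ depends neither on $d$ nor on the layering. For a uniform membrane
$\bar n=n$, and ${\cal B}$ has exactly this form at large $d$. The bound
(\ref{drude}) is then optimal up to a factor independent of $d$.

We now evaluate the bounds for $T=300$ K and $R=150\ \mu$m, as in
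Ref.~\cite{source}. For Au we take $\hbar\omega_{\rm Au}=9$ eV and $b\ge100$ nm,
so that $\delta\le22$ nm. Germanium has a static permittivity of 16 \cite{palik},
produced by absorption above its gap of $0.66$ eV. With $\hbar\xi_1=0.162$ eV,
the Kramers--Kronig relation gives
$\epsilon({\rm i}\xi_1)\ge1+15/[1+(0.162/0.66)^2]>15.1$. We use the smaller value
$n=3.85$. A doped layer with $w=100$ nm, $10^{18}$ electrons per cm$^3$ and
effective mass $0.12\,m_e$ has $\Lambda\le0.03\ \mu{\rm m}^{-1}$, and we use this
upper value. Then ${\cal S}(L')\le0$ for $L'\ge14\ \mu$m, and for any such
retraction the contrast is at least ${\cal S}(L)/{\cal B}$.

\begin{table}[t]
\caption{\label{tab}Bounds for a rigid Ge membrane, obtained by substitution in
Eqs.~(\ref{B}) and (\ref{S}) and rounded in the safe direction. Lengths are in
$\mu$m and forces in fN.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
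$a=g$ & $d$ & $L$ & $\Delta F_{\rm plasma}\ge$ & $\Delta F_{\rm Drude}\le$ & contrast $\ge$\\
\hline
0.3 & 1.5 & 2.1 & 14.1 & $0.25$ & 56\\
0.3 & 1.9 & 2.5 & 9.7 & $0.016$ & 600\\
0.5 & 2.0 & 3.0 & 6.4 & $1.2\times10^{-3}$ & $5\times10^3$\\
0.5 & 3.0 & 4.0 & 3.3 & $1.6\times10^{-6}$ & $2\times10^6$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The results are shown in Table~\ref{tab}. In every row the Drude signal lies
below the $0.3$ fN sensitivity of isoelectronic measurements with a sphere of
this size \cite{chen,source}, and the plasma signal exceeds it more than
tenfold. At $L=3$ and $4\ \mu$m the guaranteed contrast is more than 300 and
about $4\times10^4$ times that computed in Ref.~\cite{source}. It also exceeds
the factor $10^3$ of the ferromagnetic experiment \cite{isoexp}, although with a
smaller force.

The first row improves on Ref.~\cite{source} in signal and in contrast at once.
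In the proximity force approximation used there, the TE $l=0$ force cannot exceed
$\zeta(3)k_BTR/8a^2$. The plasma signal of that apparatus is therefore below
12 fN at contrast 14, and below 6 fN at contrast 50. The first row also has the
same Au--Au distance as the basic structure of Ref.~\cite{universal} at
$a=2\ \mu$m. With screening carriers included, that structure gives $23.63$ fN
and $3.26$ fN for the two prescriptions. Its plasma signal is larger than our
lower bound, but its contrast is about 7, and its Drude signal is ten times the
sensitivity.

In summary, a fixed high-index membrane with a conducting skin makes the
Drude--plasma comparison a null test with nonmagnetic materials. The Drude
prescription predicts no measurable response to the motion of the hidden mirror,
whatever the shape and optical data of the mirror and of the probe. The plasma
prescription predicts at least several fN. Neither statement relies on the
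proximity force approximation, and no condition is placed on the patches of the
exposed surfaces.

The bounds apply to the model stated above. For the departures of a real
membrane from that model we have only order-of-magnitude estimates. The Debye
length in the doped layer is about 5 nm, so static fields leak through it with
an amplitude of order $e^{-20}$. The membrane must span a window whose radius
$r_0$ is well above $\sqrt{RL}\approx20\ \mu$m. The main difficulty is its
flexure, through which the forces in the lower gap can change $a$. A pressure
$\Pi$ deflects a clamped window by $\Pi r_0^4/64{\cal D}$, where
${\cal D}\approx7\times10^{-8}$ N\,m is the bending stiffness of 2 $\mu$m of Ge.
Across $0.5\ \mu$m, the ideal Casimir pressure and a 30 mV potential difference
together give $\Pi\approx0.04$ Pa. For $r_0=100\ \mu$m the deflection is about
1 pm. With a force gradient $2\pi R\,\Pi$ on the sphere, this produces a signal
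of about $0.03$ fN. The first two rows of the table need $r_0\approx60\ \mu$m to
keep this effect below the sensitivity.

Flexure and force noise, rather than ${\cal B}$, will thus limit the observable
contrast for the thicker membranes. Flexure cannot imitate the plasma signal,
however. The approaching mirror pulls the membrane away from the sphere and
weakens the attraction, whereas the plasma prescription predicts that the
attraction grows.

\end{document}
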